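\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\So}{S_{\mathrm o}}
\newcommand{\Se}{S_{\mathrm e}}
\newcommand{\To}{T_{\mathrm o}}
\newcommand{\Te}{T_{\mathrm e}}
\newcommand{\one}{\mathbf 1}

\title{Scheduling with Conflicts is Hard Unless the Graph is Meyniel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online scheduling with conflicts. A graph $G$ on $n$ vertices is
fixed in advance, and unit jobs arrive over time at its vertices. In each
timestep the scheduler chooses a stable set and processes one job at each of
its vertices. The objective is the maximum flow time.

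Irani and Leung (SODA 1996; J.~Scheduling 2003) achieved maximum flow time
$O(n^2\opt^2)$ on bipartite graphs and $O(n^3\opt^2)$ on interval graphs,
where $\opt$ is the offline optimum. They also proved an $\Omega(n)$ lower
bound on the competitive ratio. This left open whether these graphs admit a
ratio that is independent of the job sequence, and which other graphs do.

We settle both questions. A graph admits such a ratio if and only if it is a
\emph{Meyniel graph}, that is, every odd cycle of length at least five has at
least two chords. On every other graph the optimal ratio is $\Theta(\sqrt N)$,
where $N$ is the number of jobs. The lower bound holds for randomized
algorithms, with $\opt\le3$, and already for a $2\times3$ crossbar switch. It
builds on the idle-slot argument of Agrawal, Druzgal, Prabhu, and Zhao (2026).

On bipartite graphs and on chordal graphs, which include interval graphs, our
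algorithm is $32(n+1)$-competitive. This matches the lower bound of Irani and
Leung up to a constant factor.
\end{abstract}

\section{Introduction}

We consider the problem of scheduling jobs that arrive online and compete for
exclusive resources. The competition is described by a \emph{conflict graph}.
Its vertices are job types, and two types are adjacent if they cannot be served
at the same time. Irani and Leung~\cite{IL96,IL03} introduced this model for
traffic intersections and for sessions in local area networks. It also
describes a crossbar switch, where a type is an input--output pair and two
pairs conflict if they share a port~\cite{JRS20,PRS21}.

The goal is to minimize the \emph{maximum flow time}, also called the maximum
response time, which is the longest time that any job spends in the system. If
all types conflict, we have a single machine, and serving the oldest job is
optimal~\cite{BCM98}. In other graphs the scheduler must also choose which jobs
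to serve alongside the oldest one, and a poor choice wastes capacity.

Let $n$ be the number of types and $\opt$ the optimal maximum flow time. Irani
and Leung~\cite{IL03} gave online algorithms with maximum flow time
$O(n^2\opt^2)$ on bipartite graphs and $O(n^3\opt^2)$ on interval graphs. They
also showed that every deterministic algorithm has competitive ratio
$\Omega(n)$ on a path, which belongs to both classes. Their upper bounds are
quadratic in $\opt$, so they do not bound the competitive ratio even for a
fixed graph. Pa, Rajaraman, and Stalfa~\cite{PRS21} adapted the lower bound to
switches, obtaining a bound linear in the number of ports, and noted that the
algorithms of~\cite{IL03} do not cover switches. To our knowledge, none of
these bounds has been improved.

In this paper, we determine exactly which conflict graphs admit a competitive
algorithm. Our starting point is the recent lower bound of Agrawal, Druzgal,
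Prabhu, and Zhao~\cite{ADPZ26} for non-clairvoyant scheduling of parallel jobs.
They release work at exactly the capacity of the machine and force one idle
slot at regular intervals. The slots are never recovered, so they add up to a
large backlog. We show that idle slots can be forced in this way on every graph
outside a classical family of perfect graphs. A graph is \emph{Meyniel} if each
of its odd cycles of length at least five has at least two chords~\cite{Mey76}.

\begin{theorem}\label{thm:lower}
If $G$ is not Meyniel, then every deterministic online algorithm, and every
randomized online algorithm against an oblivious adversary, has competitive
ratio $\Omega(\sqrt N/n)$ on instances with at most $N$ jobs. This holds even
if $\opt\le3$.
\end{theorem}

Five types are enough. In a switch, the pairs $(1,3),(1,1),(2,1),(2,2),(1,2)$
form a five-cycle whose only chord joins $(1,1)$ to $(1,2)$. The lower bound
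of~\cite{PRS21} is a constant for a switch of fixed size (it also covers
algorithms that split packets, which we do not consider). We obtain the
following.

\begin{corollary}
On a crossbar switch with at least two inputs and three outputs, no online
algorithm for indivisible unit packets has a bounded competitive ratio for
maximum flow time.
\end{corollary}

We also prove that these odd cycles are the only obstruction.

\begin{theorem}\label{thm:meyniel}
For every Meyniel graph $G$ there is a deterministic online algorithm whose
competitive ratio is bounded by a constant depending only on $G$.
\end{theorem}

Our proof does not give an explicit constant for general Meyniel graphs. For
the two classes studied by Irani and Leung, it gives the optimal order.

\begin{theorem}\label{thm:linear}
If $G$ is bipartite or chordal, and in particular if $G$ is an interval graph,
then there is a deterministic $32(n+1)$-competitive online algorithm.
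\end{theorem}

Finally, a standard batching rule shows that the dependence on $N$ in
Theorem~\ref{thm:lower} is optimal.

\begin{theorem}\label{thm:sqrt}
On every conflict graph, there is a deterministic online algorithm with
competitive ratio at most $\sqrt{8N}$ on instances with $N$ jobs.
\end{theorem}

The table summarizes the deterministic bounds. In its first two rows, the lower
bound is that of~\cite{IL03} and refers to the worst graph in the class.

\begin{center}\small
\begin{tabular}{|l|l|l|}
\hline
\textbf{Conflict Graph}&\textbf{Competitive Ratio}&\textbf{Previous Upper Bound}\\
\hline
Bipartite&$\Theta(n)$&$O(n^2\opt)$~\cite{IL03}\\\hline
Interval or chordal&$\Theta(n)$&$O(n^3\opt)$ for interval graphs~\cite{IL03}\\\hline
Any fixed Meyniel graph&$\Theta(1)$&\\\hline
Any other fixed graph&$\Theta(\sqrt N)$&\\\hline
\end{tabular}
\end{center}

\subsection{Technical Overview}

\paragraph{General Lower Bound.}
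Take an odd cycle of length $2k+1$ with at most one chord. At most $k$ of its
types can be served at once, and we release $k$ jobs per timestep on average.
Occasionally we release a single job at a special vertex $z$. To serve it in a
step that processes $k$ jobs, the algorithm must neglect one edge of a fixed
perfect matching of the other vertices. The offline schedule also neglects one
edge, but the arrivals reveal which one only after the algorithm has had to
choose. A wrong choice leaves the matching edges with unequal backlogs. We then
release streams that turn any such imbalance into an idle slot. As
in~\cite{ADPZ26}, the idle slots accumulate.

\paragraph{Budgeted Batching: Idle No More Than the Optimum.}
The lower bound suggests what an algorithm must avoid. Call a clique
\emph{idle} in a timestep if none of its types is served. Our algorithm groups
jobs into batches so that no clique accumulates more idle time than it does in
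an optimal schedule. That schedule is unknown, but its progress on each type
follows the arrivals with a delay of at most $\opt$. From this we compute an
idle-time \emph{budget} for each clique that is valid for all optimal schedules
at once. We then choose a separate batch boundary for each type, within a range
of $L$ windows of length $\opt$, so that all budgets are respected. If this is
always possible, the algorithm is $O(L)$-competitive.

\paragraph{Chordal and Bipartite Graphs.}
In a chordal graph we choose the boundaries one vertex at a time, and each
vertex widens the range by one window in each direction. In a bipartite graph
the boundaries solve a system of difference constraints, and every two edges of
a path cost one window. In both cases $L=O(n)$.

\paragraph{General Meyniel Graphs.}
By linear programming duality, fractional boundaries exist if one weighted
family of cliques can be gradually changed so as to cover what another family
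covers. A theorem of Ho\`ang shows that this process cannot get stuck in a
Meyniel graph. The possible inputs form a finitely generated cone, so the
number of stages is bounded independently of the weights. A second use of
Ho\`ang's theorem makes the boundaries integral.

\section{Preliminaries}

\paragraph{Jobs and Schedules.}
The conflict graph $G$ has vertex set $V$, with $|V|=n$, and is known in
advance. An instance is a finite nonempty set of unit jobs, each with a
\emph{type} in $V$ and a release time in $\mathbb Z_{\ge0}$. In timestep $t$, a
schedule chooses a stable set $S$ and processes exactly one job of each type in
$S$. These jobs must have been released by time $t$, and they complete at time
$t+1$.

\paragraph{Objective and Competitive Ratio.}
The flow time of a job is its completion time minus its release time. Let
$\opt\ge1$ be the least maximum flow time of any schedule. An online algorithm
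learns of each job at its release time. It is $c$-competitive if its maximum
flow time is at most $c\cdot\opt$ on every instance. For randomized algorithms
we use the expected maximum flow time on each fixed instance.

\paragraph{Cliques and Meyniel Graphs.}
The empty set counts as a clique. For $x\in\mathbb R^V$ and $C\subseteq V$,
write $x(C)=\sum_{w\in C}x_w$, and let $\omega(x)$ be the maximum of $x(C)$
over all cliques $C$. Inequalities and minima of vectors are coordinatewise,
and $\one_C$ is the indicator vector of $C$. Bipartite graphs and chordal
graphs are Meyniel, and interval graphs are chordal. A stable set of a graph is
\emph{strong} if it meets every maximal clique of that graph. We use the
following result; see~\cite{CE05} for an algorithmic proof.

\begin{theorem}[Ho\`ang~\cite{Hoa87}]\label{thm:hoang}
If $G$ is Meyniel and $z\in H\subseteq V$, then the induced subgraph $G[H]$ has
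a strong stable set containing $z$.
\end{theorem}

It has the following standard consequence.

\begin{proposition}\label{prop:color}
Let $G$ be Meyniel and $x\ge0$. Then $x=\sum_i\lambda_i\one_{S_i}$ for at most
$n$ stable sets $S_i$, with $\lambda_i>0$ and $\sum_i\lambda_i=\omega(x)$. If
$x$ is integral, then so are the $\lambda_i$.
\end{proposition}

\begin{proof}
Suppose $x\ne0$. Let $H$ be its support, let $S$ be a strong stable set of
$G[H]$, and let $\lambda=\min_{w\in S}x_w$. For nonnegative vectors supported
on $H$, the value $\omega$ is attained at a maximal clique of $G[H]$. Each such
clique meets $S$ exactly once, so $\omega(x-\lambda\one_S)=\omega(x)-\lambda$.
The support has shrunk, and we continue by induction.
\end{proof}

\section{Lower Bound for Non-Meyniel Graphs}

We now prove Theorem~\ref{thm:lower}. The graph $G$ contains an odd cycle of
length at least five with at most one chord. A chord splits this cycle into two
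chordless cycles, one of which is odd. If the odd one is not a triangle, we use
it instead. Thus $G$ contains a cycle
\[
z,v_1,v_2,\ldots,v_{2k},z\qquad(k\ge2)
\]
whose only possible chord is $v_1v_{2k}$. We release jobs only on this cycle.
Define the stable sets
\begin{align*}
\So&=\{v_1,v_3,\ldots,v_{2k-1}\},&\To&=(\So\setminus\{v_1\})\cup\{z\},\\
\Se&=\{v_2,v_4,\ldots,v_{2k}\},&\Te&=(\Se\setminus\{v_{2k}\})\cup\{z\}.
\end{align*}
Call the edges $M_i=\{v_{2i-1},v_{2i}\}$, for $1\le i\le k$, the \emph{pairs}.
No timestep processes more than $k$ jobs, and we call a timestep \emph{full} if
it processes exactly $k$. A full timestep that does not serve $z$ serves each
pair once. A full timestep that serves $z$ \emph{misses} one pair and serves
each of the others once. In particular, $\To$ misses $M_1$ and $\Te$ misses
$M_k$.

\paragraph{Lower Bound Instance.}
Fix an integer $F\ge1$. We use three building blocks.
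\begin{itemize}
\item An \emph{$S$-stream} lasts $F$ timesteps and releases one job of each
type in $S$ in every timestep.
\item A \emph{filter} is an $\So$-stream, then an $\Se$-stream, then an
$\So$-stream.
\item A \emph{core} has timesteps $0,\ldots,2F$ and a \emph{closing set}
$T\in\{\To,\Te\}$. It releases one job of type $z$ at step $0$. At each of the
steps $0,2,\ldots,2F-2$, it releases one job of each type $v_1,\ldots,v_{2k}$.
At step $2F$, it releases one job of each type in $T\setminus\{z\}$.
\end{itemize}
A \emph{round} is a filter, a core, and another filter. It lasts $8F+1$
timesteps and releases exactly $k(8F+1)$ jobs. The instance consists of
$2kF+1$ consecutive rounds.

\begin{lemma}\label{lem:opt}
For every choice of the closing sets, $\opt\le3$.
\end{lemma}

\begin{proof}
Process the jobs of every stream on arrival. In a core with closing set $\To$,
serve $\To$ at step $0$, serve $\Se$ at the odd steps, and serve $\So$ at steps
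$2,4,\ldots,2F$. Jobs of type $v_1$ wait two steps, jobs with a type in $\Se$
wait one step, and no other job waits. All jobs of the core are processed
within the core. The case of $\Te$ is symmetric.
\end{proof}

Fix a deterministic algorithm. Its \emph{backlog} $Q$ at a given time is the
vector that counts, by type, the jobs released before that time and not yet
processed. If all flow times are at most $F$, then the backlog at the end of a
stream contains only jobs of that stream, and each job of type $z$ is processed
before step $2F$ of its own core.

\begin{lemma}\label{lem:filter}
Suppose all flow times are at most $F$ and every timestep of some filter is
full. Then $Q(M_1)=\cdots=Q(M_k)$ at both ends of that filter.
\end{lemma}

\begin{proof}
No job of type $z$ is processed in the filter. Each timestep therefore releases
one job and processes one job on each pair, so every $Q(M_i)$ is constant
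throughout the filter.

Fix $i<k$ and consider the edge $e=\{v_{2i},v_{2i+1}\}$. Each timestep releases
one job on $e$ and processes at most one, so $Q(e)$ is nondecreasing. At the
end of an $\So$-stream we have $Q(e)=Q_{v_{2i+1}}=Q(M_{i+1})$. At the end of
the $\Se$-stream we have $Q(e)=Q_{v_{2i}}=Q(M_i)$. The three streams thus give
$Q(M_{i+1})\le Q(M_i)\le Q(M_{i+1})$.
\end{proof}

Call a round \emph{matched} if its job of type $z$ is processed before step
$2F$ of the core, in a full timestep that misses the same pair as the closing
set.

\begin{lemma}\label{lem:forcing}
Suppose all flow times are at most $F$. Then every unmatched round contains a
timestep that is not full.
\end{lemma}

\begin{proof}
Suppose all timesteps of a round are full. By Lemma~\ref{lem:filter}, the pairs
have equal backlogs at the start of the core, and again at its end. The core
releases $2F+1$ jobs on each pair, except for $2F$ on the pair missed by the
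closing set. The algorithm processes $2F+1$ jobs on each pair during the core,
except for $2F$ on the pair that it misses when serving $z$. If these two pairs
differed, the backlog would fall on the first and rise on the second, which is
impossible. Hence the round is matched.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose the closing sets independently and uniformly. The algorithm's decisions
before step $2F$ of a core do not depend on that core's closing set, and $\To$
and $\Te$ miss different pairs. Conditioned on the earlier closing sets, a
round is therefore matched with probability at most $1/2$. The number of
unmatched rounds stochastically dominates a binomial variable with parameters
$2kF+1$ and $1/2$. So it exceeds $kF$ with probability at least $1/2$.

In that event, suppose all flow times are at most $F$. By
Lemma~\ref{lem:forcing}, more than $kF$ timesteps are not full. The rounds
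release $k$ jobs per timestep on average, so the backlog at the end of the last
round has more than $kF$ jobs. But it contains only jobs of the last stream,
and there are $kF$ of these. This is a contradiction.

Every deterministic algorithm thus has expected maximum flow time at least
$F/2$. By averaging, every randomized algorithm has expected maximum flow time
at least $F/2$ on some fixed instance. By Lemma~\ref{lem:opt}, its competitive
ratio is at least $F/6$. The instance has $k(8F+1)(2kF+1)\le27k^2F^2$ jobs.
For $N\ge27k^2$, take $F=\lfloor\sqrt{N/27}/k\rfloor$ and use $k<n$. For
smaller $N$ the claim is trivial.
\end{proof}

\section{An Optimal Algorithm for Bipartite and Chordal Graphs}

We first reduce online scheduling to a static problem. We then solve that
problem for chordal graphs and for bipartite graphs.

\subsection{Budgeted Batching}

\paragraph{Budgets and cuts.}
A \emph{chain of length $L\ge1$} is a sequence $b(0)\le b(1)\le\cdots\le b(L)$
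of vectors in $\mathbb Z_{\ge0}^V$. A \emph{budget} for the chain is a family
of integers $\sigma_C(j)$, one for each clique $C$ and each \emph{level}
$1\le j\le L$, such that
\begin{gather}
0\le\sigma_C(1)\le\cdots\le\sigma_C(L),\tag{B1}\\
b(j-1)(C'\setminus C)\le\sigma_C(j)-\sigma_{C'}(j)\le b(j)(C'\setminus C)
\quad\text{for cliques }C\subseteq C'.\tag{B2}
\end{gather}
One budget is $\sigma_C(j)=b(j)(V\setminus C)$. The conditions are difference
constraints, so the pointwise minimum of two budgets is a budget. Hence every
chain has a \emph{least} budget, which a shortest-path computation finds.

A \emph{cut} consists of an integer $m$ and an integer vector $x$ such that
\begin{gather}
b(0)\le x\le b(L),\tag{C1}\\
0\le m-x(C)\le\sigma_C(L)\quad\text{for every maximal clique }C.\tag{C2}
\end{gather}
Here $x$ is a batch, $m$ is the time allotted to it, and $m-x(C)$ is the idle
time of $C$. We call $G$ \emph{$L$-cuttable} if a cut exists for every chain of
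length $L$ and every budget for that chain.

\begin{theorem}\label{thm:reduction}
Every $L$-cuttable Meyniel graph has a deterministic $16(L+1)$-competitive
online algorithm.
\end{theorem}

\paragraph{The algorithm.}
The algorithm has an integer parameter $B\ge1$, which is a guess for $\opt$.
Put $\Lambda=(L+1)B$ and $t_p=p\Lambda$. Let $R(t)$ count, by type, the jobs
released before time $t$. The vector $X_p$ counts the jobs in the first $p$
batches, with $X_0=0$. At each time $t_p$ with $p\ge1$, do the following.
\begin{enumerate}
\item Form the chain $b(j)=R(t_{p-1}+jB)-X_{p-1}$, for $0\le j\le L$.
\item Compute its least budget $\sigma$ and a cut $(m_p,x)$.
\item Let batch $p$ consist of the $x_w$ oldest unassigned jobs of each type
$w$. Set $X_p=X_{p-1}+x$.
\item As soon as all earlier batches are complete, process batch $p$ in
$\omega(x)\le m_p$ timesteps, using Proposition~\ref{prop:color}.
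\end{enumerate}
By (C1),
\begin{equation}\label{eq:X}
R(t_{p-1})\le X_p\le R(t_p-B).
\end{equation}
In particular, the next chain is nonnegative, so the algorithm is well defined
for every $B$.

\paragraph{Progress in a batch.}
Suppose $B\ge\opt$. Let $D(t)$ count, by type, the jobs that a fixed optimal
schedule processes before time $t$. Then
\begin{equation}\label{eq:D}
R(t-B)\le D(t)\le R(t).
\end{equation}
By \eqref{eq:X} and \eqref{eq:D}, we have $X_p\le D(t_p)$. We measure the gap
by $\kappa_p=\omega(D(t_p)-X_p)$, with $\kappa_0=0$.

\begin{lemma}[Batch bounds]\label{lem:batch}
If $B\ge\opt$, then $0\le\kappa_p\le\Lambda$ and
$m_p\le\Lambda+\kappa_{p-1}-\kappa_p$ for all $p\ge1$.
\end{lemma}

\begin{proof}
We have $X_p\ge R(t_{p-1})\ge D(t_{p-1})$, and a schedule processes at most one
job of each clique per timestep. Hence
$0\le\kappa_p\le\omega(D(t_p)-D(t_{p-1}))\le\Lambda$.

For $0\le j\le L+1$ and every clique $C$, put
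\[
d(j)=D(t_{p-1}+jB)-X_{p-1},\qquad I_C(j)=\kappa_{p-1}+jB-d(j)(C).
\]
The definition of $\kappa_{p-1}$ gives $I_C(0)\ge0$. Also $I_C(j)$ is
nondecreasing in $j$, since at most $B$ jobs of $C$ are processed in $B$
timesteps. For $1\le j\le L$ and cliques $C\subseteq C'$, we have
$I_C(j)-I_{C'}(j)=d(j)(C'\setminus C)$, and \eqref{eq:D} gives
$b(j-1)\le d(j)\le b(j)$. So $I$, restricted to levels $1,\ldots,L$, is a
budget. Since $\sigma$ is the least budget, $\sigma_C(L)\le I_C(L)\le I_C(L+1)$.

The vector $D(t_p)-X_p=d(L+1)-x$ is nonnegative, so $\kappa_p$ is attained at a
maximal clique $C$. By (C2),
\[
\kappa_p=d(L+1)(C)-x(C)\le d(L+1)(C)+I_C(L+1)-m_p
=\kappa_{p-1}+\Lambda-m_p.\qedhere
\]
\end{proof}

\begin{lemma}[Flow time]\label{lem:flow}
If $B\ge\opt$, then every job has flow time at most $4(L+1)B$.
\end{lemma}

\begin{proof}
Batch $p$ completes by time $\max_{1\le q\le p}(t_q+m_q+\cdots+m_p)$. By
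Lemma~\ref{lem:batch}, each term is at most
$t_q+(p-q+1)\Lambda+\kappa_{q-1}\le t_p+2\Lambda$. By \eqref{eq:X}, a job
released in $[t_{p-2},t_{p-1})$ belongs to one of the first $p$ batches. Its
flow time is therefore at most $t_p+2\Lambda-t_{p-2}=4\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
We remove the need to know $\opt$ with the doubling scheme
of~\cite[Section~4.3]{ADPZ26}. Let $c=4(L+1)$, and use phases with guesses
$B=1,2,4,\ldots$. Each phase runs a fresh copy of the algorithm, whose clock
starts with the phase. Every unfinished or future job with release time $r$ is
presented to this copy at time $r+cB$. The phase ends as soon as some
unfinished job has been in the system for time $2cB$. No unfinished job is
older than that, so after $B$ is doubled, no presentation time precedes the
start of the new phase.

A phase sees a subset of the jobs, all shifted by the same amount, so its
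optimum is at most $\opt$. If $B\ge\opt$, then by Lemma~\ref{lem:flow} every
job completes by time $r+2cB$, and the phase never ends. Thus every guess is at
most $2\opt$, and every flow time is at most $4c\cdot\opt$.
\end{proof}

\subsection{Chordal Graphs}

\begin{lemma}\label{lem:chordal}
Every chordal graph is $(2n+1)$-cuttable.
\end{lemma}

\begin{proof}
Order the vertices $w_1,\ldots,w_n$ so that the earlier neighbors of each $w_i$
form a clique $P_i$~\cite{FG65}, and put $C_i=P_i\cup\{w_i\}$. Let $h=n+1$ and
$m=\sigma_\emptyset(h)$. We choose integers $x_{w_1},\ldots,x_{w_n}$ in order.
After $i$ choices, we maintain
\begin{equation}\label{eq:inv}
b_w(h-i)\le x_w\le b_w(h+i-1),\qquad
\sigma_C(h-i)\le m-x(C)\le\sigma_C(h+i)
\end{equation}
for all vertices $w$ and cliques $C$ in $\{w_1,\ldots,w_i\}$. This holds for
$i=0$, and for $i=n$ it gives a cut.

For step $i\ge1$, write $w=w_i$, $j=h-i+1$, and $j'=h+i-1$. The invariant for
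$P_i$, together with (B2), gives
\[
\sigma_{C_i}(j)+b_w(j-1)\le\sigma_{P_i}(j)\le m-x(P_i)
\le\sigma_{P_i}(j')\le\sigma_{C_i}(j')+b_w(j').
\]
So we can write $m-x(P_i)=s+x_w$ with integers satisfying
$\sigma_{C_i}(j)\le s\le\sigma_{C_i}(j')$ and $b_w(j-1)\le x_w\le b_w(j')$.

By monotonicity, \eqref{eq:inv} still holds for the earlier vertices and
cliques. A new clique $C$ satisfies $w\in C\subseteq C_i$, and
$m-x(C)=s+x(C_i\setminus C)$. On $C_i\setminus C$ we have $b(j)\le x\le b(j')$.
Hence (B1) and (B2) give
\[
\sigma_C(j)\le\sigma_{C_i}(j)+b(j)(C_i\setminus C)\le m-x(C)
\le\sigma_{C_i}(j'+1)+b(j')(C_i\setminus C)\le\sigma_C(j'+1),
\]
which implies \eqref{eq:inv} for $C$.
\end{proof}

\subsection{Bipartite Graphs}

\begin{lemma}\label{lem:bipartite}
Every bipartite graph is $L$-cuttable for $L=2h$, where
$h=\lfloor n/2\rfloor+1$.
\end{lemma}

\begin{proof}
Let $m=\sigma_\emptyset(h)$. For an isolated vertex $w$, set
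$x_w=m-\sigma_{\{w\}}(h)$, which satisfies (C1) and (C2) by (B1) and (B2). For
an edge $uv$, write $s_{uv}=\sigma_{\{u,v\}}(L)$. On the remaining vertices we
need an integer solution of
\[
b_w(0)\le x_w\le b_w(L)\quad\text{for each vertex }w,\qquad
m-s_{uv}\le x_u+x_v\le m\quad\text{for each edge }uv.
\]
For edges $uv$ and $vw$, and for $1\le j\le L$, conditions (B1) and (B2) give
\begin{gather}
b_u(h-1)+b_v(h-1)\le m\le s_{uv}+b_u(h)+b_v(h),\label{eq:one}\\
b_u(j-1)\le\sigma_{\{v\}}(j)\le s_{vw}+b_w(j).\label{eq:two}
\end{gather}

Negate the variables on one side of the bipartition, and add a reference
variable equal to zero. The result is a system of difference constraints with
integer data. It has an integer solution unless its constraint graph has a
simple cycle of negative weight. A cycle that avoids the reference variable
alternates between upper and lower edge constraints. The terms $m$ cancel, and
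its weight is a sum of values $s_{uv}\ge0$.

A cycle through the reference variable corresponds to a path $w_0,\ldots,w_r$
in $G$, with $0\le r\le n-1$, and one of the given vertex bounds at each end.
To evaluate it, propagate the bound at $w_0$ along the path. A lower bound
$\alpha$ at $u$ yields the upper bound $m-\alpha$ at the next vertex $v$. An
upper bound $\alpha$ at $u$ yields the lower bound $m-s_{uv}-\alpha$ at $v$.
The cycle is negative exactly when the result contradicts the given bound at
$w_r$.

Across two edges $uv$ and $vw$, a lower bound $\alpha$ becomes the lower bound
$\alpha-s_{vw}$. By \eqref{eq:two}, if $\alpha\le b_u(j-1)$, then the new bound
is at most $b_w(j)$. There are three cases.
\begin{itemize}
\item \emph{$r$ is even.} One end uses its lower bound and the other its upper
bound. Start from the former. The derived lower bound at $w_r$ is at most
$b_{w_r}(r/2)\le b_{w_r}(L)$.
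\item \emph{$r$ is odd and both ends use lower bounds.} The derived lower bound
at $w_{r-1}$ is at most $b_{w_{r-1}}(h-1)$. By \eqref{eq:one}, the derived
upper bound at $w_r$ is at least $b_{w_r}(h-1)\ge b_{w_r}(0)$.
\item \emph{$r$ is odd and both ends use upper bounds.} By \eqref{eq:one}, the
derived lower bound at $w_1$ is at most $b_{w_1}(h)$. The one at $w_r$ is
therefore at most $b_{w_r}(h+(r-1)/2)\le b_{w_r}(L)$.
\end{itemize}
None of the cases gives a contradiction, so a cut exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Lemmas~\ref{lem:chordal} and~\ref{lem:bipartite} give $L\le2n+1$. Apply
Theorem~\ref{thm:reduction}.
\end{proof}

\section{Every Meyniel Graph Has a Competitive Algorithm}

Throughout this section, $G$ is Meyniel. We prove Theorem~\ref{thm:meyniel} by
showing that $G$ is $L$-cuttable for some $L$.

\subsection{Moving Between Families of Cliques}

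A \emph{measure} $\mu$ gives each clique $C$ a weight $\mu(C)\ge0$. Its
\emph{mass} is $|\mu|=\sum_C\mu(C)$, and its \emph{coverage} is the vector
$\hat\mu=\sum_C\mu(C)\one_C$. We say that $\mu$ \emph{grows} to $\mu'$, and
that $\mu'$ \emph{shrinks} to $\mu$, if $\mu'$ arises by moving weight from
cliques to their supersets. Formally, there are numbers $\pi(C,C')\ge0$, for
cliques $C\subseteq C'$, whose two marginals are $\mu$ and $\mu'$.

For a vector $q\ge0$, a \emph{$q$-path with $K$ stages} is a sequence of
measures $\mu_0,\ldots,\mu_{2K}$, all with coverage at least $q$, such that
$\mu_{2i}$ grows to $\mu_{2i+1}$ and $\mu_{2i+1}$ shrinks to $\mu_{2i+2}$ for
all $0\le i<K$. Paths can be reversed, concatenated, and padded by repeating a
measure. Thus being joined by a $q$-path is an equivalence relation on measures
with coverage at least $q$. We call its classes \emph{$q$-classes}. Given
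$q_i$-paths with the same number of stages and coefficients $\lambda_i\ge0$,
their termwise combination is a $(\sum_i\lambda_iq_i)$-path. In particular,
every $q$-class is convex.

\begin{lemma}[Reconfiguration]\label{lem:reconf}
There is an integer $K=K(G)$ with the following property. If $|\mu|=|\nu|$ and
$0\le q\le\min(\hat\mu,\hat\nu)$, then some $q$-path with $K$ stages leads from
$\mu$ to a measure with coverage at least $\hat\nu$.
\end{lemma}

The proof uses two claims. Fix $q$ and a measure $\mu$ with $\hat\mu\ge q$. A
measure has \emph{surplus} at $w$ if its coverage there exceeds $q_w$. Let $U$
be the set of vertices at which some measure of mass $|\mu|$ and coverage at
least $q$ has surplus.

\begin{claim}\label{clm:surplus}
Some measure in the $q$-class of $\mu$ has surplus at every vertex of $U$.
\end{claim}

\begin{proof}
Let $U'\subseteq U$ be the set of vertices at which some member of the class
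has surplus. By convexity, one member $\mu^\circ$ has surplus on all of $U'$.
Suppose there is a vertex $z\in U\setminus U'$.

If $\mu^\circ(C)>0$, then $C\setminus U'$ is a maximal clique of $G-U'$.
Otherwise some vertex $y\notin U'\cup C$ extends it. We could then move a small
weight from $C$ to $C\setminus U'$, and from there to
$(C\setminus U')\cup\{y\}$. The surplus on $U'$ keeps the coverage at least
$q$, and we obtain surplus at $y\notin U'$, a contradiction.

By Theorem~\ref{thm:hoang}, the graph $G-U'$ has a strong stable set $S$
containing $z$. Every clique of positive weight in $\mu^\circ$ meets $S$
exactly once, and $\mu^\circ$ has no surplus on $S$. Hence $q(S)=|\mu|$. Since
$z\in U$, some measure of mass $|\mu|$ has total coverage greater than $q(S)$
on $S$. This is impossible, because a clique meets $S$ at most once. So $U'=U$.
\end{proof}

\begin{claim}\label{clm:compact}
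The $q$-class of $\mu$ is compact.
\end{claim}

\begin{proof}
The \emph{trace} of a measure is obtained by moving the weight of each clique
$C$ to $C\setminus U$. We show that the class consists of all measures with
coverage at least $q$ and the same trace as $\mu$. This set is a polytope.

Every member of the class has coverage exactly $q$ outside $U$. Hence no move
on a $q$-path adds or removes a vertex outside $U$, and the trace is preserved.

Conversely, let $\mu'$ have the same trace as $\mu$ and coverage at least $q$.
Then $|\mu'|=|\mu|$. By Claim~\ref{clm:surplus}, we may replace each of the two
measures by a member of its own class, and so assume that both exceed $q$ by at
least some $\delta>0$ everywhere on $U$. Take an integer $r>|\mu|/\delta$, and
put $\mu_i=(1-i/r)\mu+(i/r)\mu'$. For $i<r$, shrink the part $\mu/r$ of $\mu_i$
to its trace, and then grow that trace to $\mu'/r$. The result is $\mu_{i+1}$.
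In between, the coverage is unchanged outside $U$ and drops by at most
$|\mu|/r<\delta$ on $U$. So $\mu$ and $\mu'$ are joined by a $q$-path.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reconf}]
We first find some path for a given triple $(\mu,\nu,q)$. By
Claim~\ref{clm:compact}, we can choose $\mu'$ in the $q$-class of $\mu$ to
maximize $\sum_w\min(\hat\mu'_w,\hat\nu_w)$. Put
$q'=\min(\hat\mu',\hat\nu)\ge q$.

Suppose $q'_z<\hat\nu_z$ for some $z$. Then $\nu$ has the same mass as $\mu'$,
coverage at least $q'$, and surplus over $q'$ at $z$. Apply
Claim~\ref{clm:surplus} to $q'$ and $\mu'$. It gives a $q'$-path from $\mu'$ to
a measure with surplus over $q'$ at $z$. This is also a $q$-path, and its
endpoint has a larger objective value than $\mu'$. This contradiction shows
that $\hat\mu'\ge\hat\nu$.

It remains to bound the number of stages. The triples $(\mu,\nu,q)$ that
satisfy the hypotheses form a polyhedral cone, which has finitely many
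generators~\cite{Sch86}. Choose a path for each generator, and pad these paths
to a common number $K$ of stages. Every triple is a nonnegative combination of
the generators, and the same combination of their paths is the required path.
\end{proof}

\subsection{Fractional Cuts}

Fix $K$ from Lemma~\ref{lem:reconf}. Put $J=K+1$ and $L=J+n^3$, and fix a chain
of length $L$ with a budget $\sigma$. A real pair $(m,x)$ is \emph{valid at
level $j$} if
\[
0\le x\le b(j)\qquad\text{and}\qquad
0\le m-x(C)\le\sigma_C(j)\quad\text{for every clique }C.
\]
Such a pair is also valid at all higher levels.

\begin{lemma}\label{lem:fractional}
Some real pair $(m,x)$ with $x\ge b(0)$ is valid at level $J$.
\end{lemma}

\begin{proof}
Suppose not. By Farkas' lemma~\cite{Sch86}, there are measures $\mu$ and $\nu$
such that
\[
\sum_C\nu(C)\bigl(x(C)-m\bigr)+\sum_C\mu(C)\bigl(m-x(C)-\sigma_C(J)\bigr)>0
\]
for all real $m$ and all $x$ with $b(0)\le x\le b(J)$. Since $m$ is arbitrary,
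$|\mu|=|\nu|$. Put $q=\min(\hat\mu,\hat\nu)$. For a measure $\rho$ with
$\hat\rho\ge q$, define
\[
\Psi(\rho,j)=\sum_C\rho(C)\sigma_C(j)+(\hat\rho-q)\cdot b(j).
\]
Minimizing the first inequality over $x$ gives
\begin{equation}\label{eq:farkas}
\Psi(\mu,J)<(\hat\nu-q)\cdot b(0).
\end{equation}

Follow the $q$-path given by Lemma~\ref{lem:reconf}. If $\rho$ grows to $\rho'$
and $j\ge2$, then the left inequality of (B2) gives
\[
\Psi(\rho,j)\ge\sum_C\rho'(C)\sigma_C(j)+(\hat\rho'-\hat\rho)\cdot b(j-1)
+(\hat\rho-q)\cdot b(j)\ge\Psi(\rho',j-1).
\]
The last step uses (B1) and $\hat\rho\ge q$. If $\rho$ shrinks to $\rho'$, then
the right inequality of (B2) gives
\[
\Psi(\rho',j)\le\sum_C\rho(C)\sigma_C(j)+(\hat\rho-\hat\rho')\cdot b(j)
+(\hat\rho'-q)\cdot b(j)=\Psi(\rho,j).
\]
Each stage thus costs one level. For the endpoint $\mu'$ of the path, we get
\[
\Psi(\mu,J)\ge\Psi(\mu',1)\ge(\hat\mu'-q)\cdot b(1)\ge(\hat\nu-q)\cdot b(0),
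\]
which contradicts \eqref{eq:farkas}.
\end{proof}

\subsection{Integral Cuts}

Rounding down can leave a few old jobs out of the batch. The next lemma adds
them back one at a time without exceeding any budget.

\begin{lemma}\label{lem:step}
Let $(m,x)$ be an integer pair that is valid at a level $j\le L-n$, and suppose
$x_z<b_z(j)$. Then there is a stable set $S$ containing $z$ such that
$(m+1,x+\one_S)$ is valid at level $j+n$.
\end{lemma}

\begin{proof}
Let $H_i=\{w:x_w<b_w(i)\}$. The sets $H_j\subseteq\cdots\subseteq H_{j+n}$ are
nonempty, so two consecutive ones coincide, say $H_i=H_{i+1}=H$. Let $S$ be a
strong stable set of $G[H]$ containing $z$. By integrality, $x+\one_S\le b(i)$.

The idle time $m-x(C)$ of a clique $C$ is unchanged if $C$ meets $S$, and it
rises by one otherwise. In the second case, $P=C\cap H$ is not a maximal clique
of $G[H]$, so some $y\in H\setminus P$ extends it to a clique $P'$. Since
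$x_y\le b_y(i)-1$, condition (B2) gives
\[
m-x(P)=m-x(P')+x_y\le\sigma_{P'}(i+1)+b_y(i)-1\le\sigma_P(i+1)-1.
\]
On $C\setminus P$ we have $x\ge b(i+1)$. Using (B2) again,
\[
m-x(C)\le\sigma_P(i+1)-1-b(i+1)(C\setminus P)\le\sigma_C(i+1)-1.
\]
The new pair is therefore valid at level $i+1\le j+n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meyniel}]
Take $(m,x)$ from Lemma~\ref{lem:fractional}, and write
$x=\sum_i\lambda_i\one_{S_i}$ as in Proposition~\ref{prop:color}. Put
$m'=\sum_i\lfloor\lambda_i\rfloor$ and
$x'=\sum_i\lfloor\lambda_i\rfloor\one_{S_i}$. For every clique $C$,
\[
0\le m'-x'(C)=\sum_{i:\,S_i\cap C=\emptyset}\lfloor\lambda_i\rfloor
\le\omega(x)-x(C)\le m-x(C)\le\sigma_C(J).
\]
So $(m',x')$ is an integer pair that is valid at level $J$. Moreover,
$x'_w\ge x_w-n\ge b_w(0)-n$ for every $w$.

While some $z$ has $x'_z<b_z(0)$, apply Lemma~\ref{lem:step} to $z$. At most
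$n^2$ applications are needed, and each costs $n$ levels. The final pair
satisfies $x'\ge b(0)$ and is valid at level $J+n^3=L$, so it is a cut. Hence
$G$ is $L$-cuttable, and Theorem~\ref{thm:reduction} applies.
\end{proof}

\section{A Matching Upper Bound for the Remaining Graphs}

We use the batching rule of Shmoys, Wein, and Williamson~\cite{SWW95}. Whenever
no batch is running and some job is waiting, all waiting jobs form a new batch.
The batch is processed in the least possible number of timesteps.

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
Consider a maximal sequence of batches that run without a pause, and let
$\ell_1,\ell_2,\ldots$ be their lengths. The jobs of the first batch are all
released at the same time, so $\ell_1\le\opt$. The jobs of batch $i+1$ are
released within $\ell_i$ consecutive timesteps, so the optimal schedule shows
that $\ell_{i+1}\le\ell_i+\opt$.

Let $\ell$ be the largest of these lengths. Going backward from that batch, the
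lengths are at least $\ell,\ell-\opt,\ell-2\opt,\ldots$, for as long as these
numbers are positive. Every timestep of a batch processes a job, so
\[
N\ge\sum_{i\ge0}\max\{0,\ell-i\cdot\opt\}\ge\frac{\ell^2}{2\opt}.
\]
A job waits for at most one batch before its own begins. Its flow time is thus
at most $2\ell\le\sqrt{8N\opt}\le\sqrt{8N}\cdot\opt$.
\end{proof}

\section{Related Work}

The closest work is that of Irani and Leung~\cite{IL96,IL03}. Their algorithms
also control the accumulation of jobs on cliques. Their lower bound, like its
adaptation in~\cite{PRS21}, spreads backlog along a path, and our filters are
related to that step. They later studied random arrivals~\cite{IL97}. Even,
Halld\'orsson, Kaplan, and Ron~\cite{EHKR09} studied makespan under conflicts.

For switches, constant competitive ratios are known with extra capacity.
Jahanjou, Rajaraman, and Stalfa~\cite{JRS20} gave such an algorithm for maximum
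flow time. Pa, Rajaraman, and Stalfa~\cite{PRS21} reduced the capacity needed,
and gave an $O(1/\epsilon)$-competitive algorithm for splittable jobs with
$1+\epsilon$ times the capacity. Our lower bound shows that, for indivisible
packets, extra capacity is needed even when the switch has only five ports.

Chrobak et al.~\cite{CCINSW01} minimize the largest queue, rather than the flow
time, under the same conflict constraints; see~\cite{HSS25} for recent results.
For that objective, every graph has a finite competitive ratio. The two
objectives differ because a single job can wait indefinitely in a short queue.
Our lower bound relies on the obligation to serve such a job.

The accumulation of single idle slots at full load is taken
from~\cite{ADPZ26}, as is our doubling scheme. In that paper, the scheduler
cannot see the structure of the jobs it already holds. Here the waiting jobs
are fully known, and the hidden information is a later arrival. The argument in
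Claim~\ref{clm:compact}, which uses a small surplus many times, follows an idea
from reachability in continuous Petri nets~\cite{FH15}.

\section{Conclusions}

A conflict graph admits a bounded competitive ratio for maximum flow time
exactly when it is Meyniel, and every other fixed graph has ratio
$\Theta(\sqrt N)$. For bipartite, interval, and chordal graphs, the optimal
deterministic ratio is $\Theta(n)$ in the worst case. The main remaining
question is quantitative, since we have no polynomial bound on the constant
$K(G)$ in Lemma~\ref{lem:reconf}. Is every Meyniel graph $O(n)$-cuttable? It
would also be interesting to find the graph parameter that determines the ratio
of an individual Meyniel graph.

\begin{thebibliography}{99}\small

\bibitem{ADPZ26} K.~Agrawal, O.~Druzgal, M.~Prabhu, and J.~Zhao.
Non-clairvoyant scheduling is hard even for trees. arXiv:2610.11006, 2026.

\bibitem{BCM98} M.~A. Bender, S.~Chakrabarti, and S.~Muthukrishnan. Flow and
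stretch metrics for scheduling continuous job streams. In \emph{SODA}, 1998.

\bibitem{CE05} K.~Cameron and J.~Edmonds. Finding a strong stable set or a
Meyniel obstruction in any graph. In \emph{EuroComb}, 2005.

\bibitem{CCINSW01} M.~Chrobak, J.~Csirik, C.~Imreh, J.~Noga, J.~Sgall, and
G.~J. Woeginger. The buffer minimization problem for multiprocessor scheduling
with conflicts. In \emph{ICALP}, 2001.

\bibitem{EHKR09} G.~Even, M.~M. Halld\'orsson, L.~Kaplan, and D.~Ron.
Scheduling with conflicts: online and offline algorithms.
\emph{J. Scheduling} 12, 2009.

\bibitem{FH15} E.~Fraca and S.~Haddad. Complexity analysis of continuous Petri
nets. \emph{Fundamenta Informaticae} 137, 2015.

\bibitem{FG65} D.~R. Fulkerson and O.~A. Gross. Incidence matrices and interval
graphs. \emph{Pacific J. Math.} 15, 1965.

\bibitem{HSS25} N.~Haas, S.~Schmitt, and R.~van Stee. The buffer minimization
problem for scheduling flow jobs with conflicts. arXiv:2511.19690, 2025.

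\bibitem{Hoa87} C.~T. Ho\`ang. On a conjecture of Meyniel.
\emph{J. Combin. Theory Ser. B} 42, 1987.

\bibitem{IL96} S.~Irani and V.~Leung. Scheduling with conflicts, and
applications to traffic signal control. In \emph{SODA}, 1996.

\bibitem{IL97} S.~Irani and V.~Leung. Probabilistic analysis for scheduling
with conflicts. In \emph{SODA}, 1997.

\bibitem{IL03} S.~Irani and V.~Leung. Scheduling with conflicts on bipartite
and interval graphs. \emph{J. Scheduling} 6, 2003.

\bibitem{JRS20} H.~Jahanjou, R.~Rajaraman, and D.~Stalfa. Scheduling flows on a
switch to optimize response times. In \emph{SPAA}, 2020.

\bibitem{Mey76} H.~Meyniel. On the perfect graph conjecture.
\emph{Discrete Math.} 16, 1976.

\bibitem{PRS21} S.~Pa, R.~Rajaraman, and D.~Stalfa. Improved bounds for
scheduling flows under endpoint capacity constraints. arXiv:2111.08148, 2021.

\bibitem{Sch86} A.~Schrijver. \emph{Theory of Linear and Integer Programming}.
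Wiley, 1986.

\bibitem{SWW95} D.~B. Shmoys, J.~Wein, and D.~P. Williamson. Scheduling
parallel machines on-line. \emph{SIAM J. Comput.} 24, 1995.

\end{thebibliography}
\end{document}
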